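# Modifications of a series of discrete equations with a non-standard symmetry structure: symmetries for all $N$ and a classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garifullin and Yamilov constructed six modifications of a series of quad equations labelled by primitive $N$-th roots of unity, and found their non-standard symmetries for $N\le 3$. We give these symmetries and master symmetries in closed form for every $N$. For $N\ge3$ we prove that any substitution into the resulting $(2N+1)$-point analogue of the Volterra lattice has order at most three. We then find all autonomous substitutions into the symmetry of the original series. There are four types: two are known, and two lead to further series of discrete equations.

**Keywords:** discrete equation, generalized symmetry, master symmetry, differential-difference equation, discrete substitution, continued fraction.

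## 1. Introduction

The series of discrete equations
$$(u_{n,m+1}+1)(u_{n,m}-1)=\beta\,(u_{n+1,m+1}-1)(u_{n+1,m}+1),\tag{1}$$
where $\beta$ is a primitive $N$-th root of unity, was introduced by Garifullin and Yamilov [1]. For $N\le3$ they showed that its simplest symmetry in the $n$-direction has order $N$. This symmetry contains a coefficient
$$a_n=b_n+cn,\qquad b_{n+N}=b_n,$$
and the case $a_n=n$ is a master symmetry. In [2] the same authors derived six modified series and transferred these symmetries to them, again for $N\le3$. This produced five- and seven-point analogues of the Volterra, modified Volterra and Schwarzian Volterra lattices.

That work leaves open the form of the modified symmetries for $N>3$. It also leaves open whether other modifications exist and whether the process of modification terminates. We obtain the following results.

- Theorem 1 gives the symmetries and master symmetries of all six modified series, and of two more, for every $N$.
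- Theorem 2 gives, for $N\ge3$, a criterion for a transformation to be a substitution into the $(2N+1)$-point Volterra analogue, and the sharp bound $3$ for its order. The substitution may be non-autonomous and need not be rational.
- Theorem 3 lists, for $N\ge3$, all autonomous substitutions into the symmetry of (1).

A procedure for extracting symmetries of (1) from its $L$–$A$ pair, valid for any period, was given in [3]. The contribution of Theorem 1 is thus the closed form and the transfer to the modified equations. Continued fractions like ours occur in the theory of the periodic dressing chain [4]. The lattices with $N=1$ belong to Yamilov's list [5], and two of those with $N=2$ were found by Adler [6].

The closest classification result is [7], where substitutions of orders up to three into the five-point Ito–Narita–Bogoyavlensky equation are enumerated and the possible order is bounded by five. Our vector fields follow the idea of Wahlquist–Estabrook prolongation [8]. The converse construction, of substitutions from Lie group actions, is developed in [9].

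We omit the index $m$, denote the shift in $m$ by a tilde or by $T_m$, and denote the shift in $n$ by $T$. Functions are locally analytic and are considered at generic points.

Section 2 contains the explicit symmetries. In Section 3 we prove the criterion and the bound. Section 4 contains the classification.

## 2. Symmetries for arbitrary $N$

### 2.1. The modified series

Put $y_n=(\tilde u_n-1)(u_n+1)$, so that (1) reads $(\tilde u_n+1)(u_n-1)=\beta y_{n+1}$. The first three modifications of [2] are
$$u_n=\beta v_{n+1}-v_n,\qquad 2(v_n-\tilde v_n)=y_n;\tag{2}$$
$$u_n=\frac{w_{n+1}+w_n}{w_{n+1}-w_n},\qquad 4\tilde w_n=\beta^nw_ny_n;\tag{3}$$
$$w_n=\beta^{-n(n-1)/2}z_n\tilde z_n,\qquad w_n-w_{n+1}=\beta^{-n(n-1)/2}z_nz_{n+1}.\tag{4}$$
In each line the first relation is the transformation. The second becomes the modified discrete equation when the old unknown is eliminated.

Let $\Phi_n=u_{n-1}+u_n$. The other three series of [2] are the equations satisfied by
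$$d_n=w_n-w_{n+1},\qquad \sigma_n=\frac{u_{n-1}+1}{\Phi_n}=\frac{d_n}{d_{n-1}+d_n},\qquad X_n=(1-\sigma_n)\sigma_{n+1}=\frac{u_n^2-1}{\Phi_n\Phi_{n+1}}.\tag{5}$$
More precisely, the unknowns of [2, Sections 3.1, 3.2] are $\beta(1-\sigma_{n+1})/\sigma_{n+1}$ and $3X_{n+1,m-1}$.

We add two series. The first is
$$u_n^2-1=q_nq_{n+1},\qquad q_n\tilde q_n=\sqrt\beta\,y_n.\tag{6}$$
Multiplying the second relation by its $T$-shift gives (1).

For the second, put $r_n=y_n/2$. By (1), both $u_n$ and $\tilde u_n$ are functions of $r_n,r_{n+1}$:
$$\frac{\beta r_{n+1}}{u_n-1}-\frac{r_n}{u_n+1}=1,\qquad \frac{\beta r_{n+1}}{\tilde u_n+1}-\frac{r_n}{\tilde u_n-1}=-1.\tag{7}$$
Equating the two resulting expressions for $\tilde u_n$, we obtain
$$(T_m+1)(\beta r_{n+1}-r_n)+(T_m-1)\sqrt{(\beta r_{n+1}-r_n)^2+4(\beta r_{n+1}+r_n+1)}=0.\tag{8}$$

### 2.2. Continued fractions

For $j\in\mathbb Z$ put $x_n^j=(1-\beta^{n-j})X_n$, so that $x^j_j=x^j_{j+N}=0$. On the *block* $j<n\le j+N$ define, omitting the upper index $j$,
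$$L_{j+1}=0,\quad L_{n+1}=\frac{x_n}{1-L_n};\qquad R_{j+N}=0,\quad R_n=\frac{x_n}{1-R_{n+1}};\qquad g_n=\frac1{1-L_n-R_n}.\tag{9}$$
Outside the block set $g_n=0$. We also use
$$\ell_n=u_{n-1}-\Phi_nL_n,\qquad \rho_n=u_n-\Phi_nR_n,\qquad G_n=\frac1{\ell_n+\rho_n}=\frac{g_n}{\Phi_n}.$$
For any quantity defined on blocks we write
$$\langle F\rangle_n=\sum_{j=n-N}^{n-1}a_jF_n^j.$$
Finally, let $\partial_n=X_n\,\partial/\partial X_n$ and
$$(\mathcal H_Xg)_n=(T+1)(X_ng_{n+1}-X_{n-1}g_{n-1})-(T-1)g_n .$$

The product $K_j=\prod_{n=j+1}^{j+N}(1-R^j_n)$ is a continuant. It is a polynomial in $X_{j+1},\dots,X_{j+N-1}$, of degree one in each variable, with constant term $1$. Put
$$\Omega_j=N\,X_{j+1}\cdots X_{j+N-1}/K_j^2 .$$

**Lemma 1.** *We have*
$$(\mathcal H_{x^j}\,g^j)_n=\delta_{n,j+N}-\delta_{n,j},\tag{10}$$
*and $\partial_{j+N-1}g^j_{j+1}=\Omega_j$ for $N\ge2$. If $N\ge3$, $j=0$, $\partial=\partial_1$ and $\bar\partial=\partial_{N-1}$, then*
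$$\begin{gathered}\bar\partial g_1=\partial g_N=\Omega_0,\qquad \partial\bar\partial g_n=2\Omega_0g_n\quad(1<n<N),\\ \bar\partial(\partial+1)g_1=2\Omega_0g_1,\qquad \partial(\bar\partial+1)g_N=2\Omega_0g_N .\end{gathered}\tag{11}$$

*Proof.* Take $j=0$. Put $\gamma_n=g_nR_n$ on the block and $\gamma_n=0$ elsewhere. For $0<n<N$, with $\Delta=(1-L_n)(1-R_{n+1})-x_n$, we have
$$g_n=\frac{1-R_{n+1}}\Delta,\qquad g_{n+1}=\frac{1-L_n}\Delta,\qquad \gamma_n=\frac{x_n}\Delta=g_{n+1}L_{n+1}.$$
Hence $g_n=1+\gamma_{n-1}+\gamma_n$ on the block, and $x_ng_{n+1}-x_{n-1}g_{n-1}=\gamma_n-\gamma_{n-1}$ for all $n$. These two identities give (10).

The formula $\bar\partial g_1=\Omega_0$ follows from the chain rule in (9) and from $\prod_{i=1}^{N-1}(1-\beta^i)=N$.

Since $g_{n+1}/g_n=(1-L_n)/(1-R_{n+1})$, the function $\partial\bar\partial\log g_n$ does not depend on $n$. Since $(\partial+1)g_1=g_1^2$ and $(\bar\partial+1)g_N=g_N^2$, it equals both $\bar\partial g_1$ and $\partial g_N$. For $1<n<N$,
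$$\partial\bar\partial g_n=2g_n^3\,\partial L_n\,\bar\partial R_n=2g_n\,\partial\bar\partial\log g_n.$$
This proves (11). ∎

### 2.3. The symmetries

**Theorem 1.** *For every $N\ge1$ and $a_j=b_j+cj$ with $b_{j+N}=b_j$, the following lattices are symmetries of (1) and of the modified series of Section 2.1. They are related by the transformations (2)–(7).*
$$\partial_\theta u_n=(u_n^2-1)(T-1)\langle G\rangle_n,\tag{12a}$$
$$\partial_\theta v_n=Nc\,v_n-\langle\beta^{j-n}(\ell\rho+1)G\rangle_n,\tag{12b}$$
$$\partial_\theta\log w_n=Ncm-2\langle G\rangle_n,\tag{12c}$$
$$\partial_\theta\log z_n=\tfrac{Nc}2\left(m-\tfrac12\right)-\tfrac12\langle(2\sigma_n-1+R-L)g\rangle_n,\tag{12d}$$
$$\partial_\theta\log d_n=Ncm-\sigma_{n+1}\langle g\rangle_{n+1}+(1-\sigma_n)\langle g\rangle_n,\tag{12e}$$
$$\partial_\theta\sigma_n=\sigma_n(1-\sigma_n)\big[\langle g\rangle_n-\sigma_{n+1}\langle g\rangle_{n+1}-(1-\sigma_{n-1})\langle g\rangle_{n-1}\big],\tag{12f}$$
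$$\partial_\theta\log X_n=-f_n,\qquad f=\mathcal H_X\langle g\rangle,\tag{12g}$$
$$\partial_\theta\log q_n=\tfrac{Nc}2+\langle(\ell-\rho)G\rangle_n,\tag{12h}$$
$$\partial_\theta r_n=\big(Nc+2\langle G\rangle_n\big)r_n-\langle\beta^{j-n}(\ell-1)(\rho+1)G\rangle_n.\tag{12i}$$

Each right-hand side is a function of its own unknown on the row $m$. In (12d) one uses $\sigma_n=z_{n+1}/(z_{n+1}+\beta^{n-1}z_{n-1})$.

*Proof.* Fix a block and put $\kappa=\beta^{n-j}$. By (9), $\ell_{j+1}=u_j$, $\rho_{j+N}=u_{j+N}$, and
$$\ell_{n+1}\mp1=\frac{(u_n\mp1)\big(\ell_n\mp1+\kappa(u_n\pm1)\big)}{u_n+\ell_n}.\tag{13}$$
The same formula expresses $\rho_n\mp1$ through $\rho_{n+1}$. We claim that on solutions of (1)
$$(\tilde\ell_n+1)(\ell_n-1)=(\tilde\rho_n-1)(\rho_n+1)=\kappa y_n.\tag{14}$$
The identity for $\ell$ at $n=j+1$ is (1). If it holds at $n$, then (13) gives
$$(\tilde\ell_{n+1}+1)(\ell_{n+1}-1)=\kappa(\tilde u_n+1)(u_n-1)=\kappa\beta y_{n+1}.$$
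The identity for $\rho$ is trivial at $n=j+N$ and propagates downwards in the same way.

Put $E=(\ell\rho+1)G$ and $F=(\ell-\rho)G$. Then (14) implies
$$\kappa y\,\tilde G=(\ell-1)(\rho+1)G,\qquad \tilde E-E=\kappa y\,(G-\tilde G),\qquad \tilde F+F=2(G-\tilde G).\tag{15}$$

Write $u=u_n$, $\chi=u^2-1$, $\ell=\ell_n$, $\rho=\rho_{n+1}$ and $\Delta=(u+\ell)(u+\rho)-(1-\kappa)\chi$. For $j<n<j+N$ we have $G_n=(u+\rho)/\Delta$ and $G_{n+1}=(u+\ell)/\Delta$. Using (13) and (15), we find
$$\kappa\chi G_{n+1}+E_{n+1}=\kappa\chi G_n+E_n=\frac{(\kappa\chi+1)(u+\ell+\rho)+u\ell\rho}{\Delta},$$
$$2uG_{n+1}-F_{n+1}=2uG_n+F_n=\frac{2(u+\ell)(u+\rho)}\Delta-1,$$
$$\begin{aligned}(\tilde u+1)\tilde G_{n+1}+(u-1)G_{n+1}&=(\tilde u-1)\tilde G_n+(u+1)G_n\\&=\frac{(u+1)(u+\rho)+(u-1)(\ell-1)+(\ell-1)(\rho+1)/\kappa}{\Delta}.\end{aligned}$$
At $n=j$ only the first member of each line is defined, and at $n=j+N$ only the second. In both cases the three values are $u$, $1$, $1$.

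Sum these identities over $j$ with weights $a_j\beta^j$, $a_j$, $a_j$. Since $a_n-a_{n-N}=Nc$, the flow (12a) satisfies
$$\beta^n\partial_\theta u_n=Nc\,\beta^nu_n-(T-1)\langle\beta^jE\rangle_n,\qquad \partial_\theta\log(u_n^2-1)=Nc+(T+1)\langle F\rangle_n,\tag{16}$$
$$\partial_\theta\log y_n=Nc+2\langle G-\tilde G\rangle_n.\tag{17}$$
Also $\partial_\theta\log\frac{u_n+1}{u_n-1}=-2(T-1)\langle G\rangle_n$. Together with (17), this gives
$$\partial_\theta\log[(\tilde u_n+1)(u_n-1)]=\partial_\theta\log y_{n+1}.$$
So (12a) is a symmetry of (1), and (12c) preserves both relations (3).

The first relations in (2) and (6) are preserved by (16), and the second ones by (15) and (17). Formula (12i) is (17), rewritten with the help of (15).

The right-hand side of (12d) equals $\frac12\partial_\theta\log(w_n/q_n)$. Both relations (4) are therefore preserved, because $d_n^2=4w_nw_{n+1}/(q_nq_{n+1})$ and $w_n\tilde w_n/(q_n\tilde q_n)$ is a constant multiple of $w_n^2$.

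Finally, (12e)–(12g) follow by differentiating, in turn, $d_n=-2w_n/(u_n-1)$, $\sigma_n/(1-\sigma_n)=d_n/d_{n-1}$ and $X_n=(1-\sigma_n)\sigma_{n+1}$. ∎

### 2.4. Comments on the examples

The function $f_n$ depends on $X_{n-N},\dots,X_{n+N}$, and Lemma 1 gives $\partial_{n+N}f_n=a_{n+1}X_{n+1}\Omega_{n+1}$. Take a flow with periodic $a\ne0$ and commute it $i$ times with the flow $a_j=j$. The result is a symmetry of order $(i+1)N$, with leading coefficient
$$\pm\, i!\,N^ia_{n+1}\prod_{l=0}^{i}X_{n+1+lN}\,\Omega_{n+1+lN}.$$
Thus $a_j=j$ is a master symmetry of the discrete equations in the sense of [1, 2].

For $N\le3$, formula (12c) reproduces the Schwarzian lattices of [2] after the renumbering $a_j\to a_{j+N}$. The first case not covered there is $\beta=i$. With $x_1=(1-i)X_1$, $x_2=2X_2$, $x_3=(1+i)X_3$, one has
$$(g^0_1,g^0_2,g^0_3,g^0_4)=\frac{(1-x_2-x_3,\ 1-x_3,\ 1-x_1,\ 1-x_1-x_2)}{1-x_1-x_2-x_3+x_1x_3},$$
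and (12) gives nine-point lattices.

The series (6) and (8) do not appear in [2], although $y_n$ is used there as the Volterra variable of the $m$-direction. For $N=1$, equation (8) comes from the standard pair of Miura maps, cf. [10], and no novelty is claimed in that case.

## 3. Substitutions into the Volterra analogue

From now on $N\ge3$. By the *Volterra analogue* we mean the autonomous lattice (12g) with $a_j\equiv1$. Consider a transformation
$$X_n=\varphi_n(s_n,\dots,s_{n+k}),\qquad \frac{\partial\varphi_n}{\partial s_n}\ne0,\quad\frac{\partial\varphi_n}{\partial s_{n+k}}\neq0\quad\text{for all }n,\tag{18}$$
with $k\ge1$. It is called a *substitution of order $k$* into a given lattice if it maps some lattice $\partial_\theta s_n=h_n(s_{n-M},\dots,s_{n+M})$ into it. Here $M$ does not depend on $n$.

### 3.1. Vector fields of a transformation

All the $X_l$, together with any $k$ consecutive $s_l$, form a coordinate system. A vector field is called *vertical* if it annihilates all the $X_l$. It is then determined by its values on $k$ consecutive $s_l$, and functions of $X$ behave as constants in commutators of such fields.

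Let $\partial_n^+$ be the lift of $\partial_n$ that annihilates $s_l$ for $l<n+k$. Let $\partial_n^-$ be the lift that annihilates $s_l$ for $l>n$. Lifts of the same sign commute, and $[\partial_i^-,\partial_{i'}^+]=0$ for $i<i'$. For a vertical field $V$ we write $\partial_n^\pm V=[\partial^\pm_n,V]$.

The field $\zeta_n=\partial_n^+-\partial_n^-$ is vertical. It annihilates $s_{n+1},\dots,s_{n+k-1}$, but neither $s_n$ nor $s_{n+k}$. Moreover,
$$\partial_i^+\zeta_n=0\ \ (i>n),\qquad \partial_i^-\zeta_n=0\ \ (i<n),\qquad \partial_n^+\zeta_n=\partial_n^-\zeta_n=:\eta_n.\tag{19}$$
Put
$$e_n=\zeta_{n-1}+\zeta_n,\qquad A_n=X_ne_n,\qquad B_n=X_ne_{n+1},\qquad H_n=X_n[e_n,e_{n+1}],$$
$$S_n=A_{n-1}-\beta B_n,\qquad \Sigma_j=\sum_{n=j+1}^{j+N}\beta^{n-j-1}g_n^jS_n .$$

**Theorem 2.** *Let $N\ge3$.*

1. *The transformation (18) is a substitution into the Volterra analogue if and only if*
$$H_{j+N}-H_j=2\Sigma_j\quad\text{for all }j.\tag{20}$$
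*In that case it is a substitution into (12g) for every periodic $a_j$.*
2. *Every such substitution has order $k\le3$. The order $3$ is attained by each of the unknowns $v,w,z,q,r$.*

The reflection $n\to-n$, $\beta\to\beta^{-1}$, $\theta\to-\theta$ preserves the problem and interchanges $\partial^+$ and $\partial^-$. So every statement below has a mirror image.

### 3.2. Proof of the criterion

Let $f^j=\mathcal H_Xg^j$. Writing $X_n=x_n^j+\beta^{n-j}X_n$, using (10) and summing by parts, we get
$$\sum_lf_l^j\zeta_l=\zeta_{j+N}-\zeta_j+\Sigma_j.\tag{21}$$
A derivation $D$ with $D\log X_n=f_n$ can be written, for each $n$, as
$$D=\sum_{l\ge n}f_l\partial_l^++\sum_{l<n}f_l\partial_l^-+V_n,\qquad V_{n+1}-V_n=f_n\zeta_n,\tag{22}$$
with $V_n$ vertical. Here $V_n(s_l)=Ds_l$ for $n\le l<n+k$.

**Sufficiency.** Put $J_j=\zeta_j+H_j/2$. By (20), the sum (21) equals $J_{j+N}-J_j$. With $[\,\cdot\,]$ denoting an indicator, define
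$$V_n=\sum_ja_j\Big(\sum_{l<n}f_l^j\zeta_l+[j<n]J_j-[j+N<n]J_{j+N}\Big).$$
Only the indices $j$ within a bounded distance of $n$ contribute. For periodic $a_j$ we have $V_{n+1}-V_n=f_n\zeta_n$. Hence (22) defines the required lattice $\partial_\theta s_n=-V_n(s_n)$.

**Necessity.** Let $a_j\equiv1$, and let $D=-\partial_\theta$ be given by a lattice for $s_n$. Fix $i<i'$. By locality, $\partial^+_{i'}V_p=0$ for $p\ll i$ and $\partial_i^-V_p=0$ for $p\gg i'$. Each single $\zeta_l$ is annihilated by $\partial^+_{i'}\partial_i^-$. Summing $V_{n+1}-V_n=f_n\zeta_n$ and using (21), we obtain
$$\sum_j\partial_{i'}^+\partial_i^-\Sigma_j=0\qquad(i<i').\tag{23}$$

The extreme terms of $\Sigma_j$ are
$$g^j_{j+1}X_j(\zeta_{j-1}+\zeta_j)\qquad\text{and}\qquad -g^j_{j+N}X_{j+N}(\zeta_{j+N}+\zeta_{j+N+1}).$$
Every other term is a function of $X_{j+1},\dots,X_{j+N-1}$ times one field $\zeta_l$ with $j\le l\le j+N$. We use (23) for $i'-i=N$, $N-1$ and $N-2$.

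*Step 1: $\eta_n=0$.* For $(i,i')=(0,N)$, only one extreme term of $\Sigma_1$ and one of $\Sigma_{-1}$ survive, by (19). This gives $X_1\Omega_1\eta_0=X_{N-1}\Omega_{-1}\eta_N$, that is,
$$\eta_N=\omega\eta_0,\qquad \omega=\frac{X_NK_{-1}^2}{X_0K_1^2}.$$
Applying $\partial_1^-$ gives $[\zeta_1,\eta_0]=(\partial_1\log\omega)\eta_0$. Applying $\partial_1^+$ to this gives
$$[\eta_1,\eta_0]=2(\partial_1^2\log K_{-1})\,\eta_0.$$
The coefficient is nonzero, because $K_{-1}$ depends on $X_1$ when $N\ge3$.

The mirror relation says that $[\eta_1,\eta_0]$ is a function of $X$ times $\eta_1$. Therefore $\eta_0$ is a function of $X$ times $\eta_1$. Their commutator then vanishes, and so $\eta_0=0$. The same holds for every $n$.

*Step 2.* Let $C_n=[\zeta_{n-1},\zeta_n]+e_n$. Since $\eta=0$, we have $\partial_n^-A_n=X_nC_n$ and $\partial^+_nB_n=X_nC_{n+1}$. For $(i,i')=(0,N-1)$, only one extreme term of $\Sigma_0$ and one of $\Sigma_{-1}$ survive. We get $X_0\Omega_0C_0=X_{N-1}\Omega_{-1}C_N$, that is,
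$$C_N=(K_{-1}/K_0)^2C_0.$$
Applying $\partial_0^-$ gives $[\zeta_0,C_0]=2(\partial_0\log K_{-1})C_0$. Applying $\partial_0^+$ to this gives $(\partial_0^2\log K_{-1})C_0=0$. Hence $C_n=0$, or
$$[\zeta_n,e_n]=e_n,\qquad[\zeta_n,e_{n+1}]=-e_{n+1}.\tag{24}$$

From (19) and (24) we obtain
$$\begin{gathered}\partial_n^+A_n=A_n,\qquad \partial_n^-A_n=0,\qquad \partial^-_{n+1}A_n=A_n+H_n,\\ \partial_n^-B_n=B_n,\qquad \partial_n^+B_n=0,\qquad \partial^+_{n-1}B_n=B_n+H_n.\end{gathered}\tag{25}$$
The fields $A_n,B_n,H_n$ are also annihilated by $\partial_i^+$ for $i>n$ and by $\partial_i^-$ for $i<n$. Thus $S_n$ is annihilated by $\partial_i^+$ for $i\ge n$ and by $\partial_i^-$ for $i<n$, while
$$\partial_n^-S_n=S_n+H_{n-1},\qquad\partial^+_{n-1}S_n=S_n-\beta H_n.$$

*Step 3.* For $(i,i')=(1,N-1)$, only $\Sigma_0$ now contributes to (23). The last formulas and (11) give
$$0=\partial^+_{N-1}\partial_1^-\Sigma_0=\Omega_0\,(H_0-H_N+2\Sigma_0).$$
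This is (20), and part 1 is proved. ∎

### 3.3. Two local relations

Relation (20) extends over a whole period. We extract from it two relations whose length does not depend on $N$.

**Lemma 2.** *For any substitution into the Volterra analogue,*
$$(1-\beta)[A_{n-1},B_n]=H_{n-1}-\beta H_n+2S_n,\tag{26}$$
$$\operatorname{ad}_{e_n}^3A_{n-1}=\operatorname{ad}_{e_n}^3B_n=0.\tag{27}$$

*Proof.* Take $n=1$ and use (20) with $j=0$. Let $x=(1-\beta)X_1$, so that
$$g_2=\frac1{1-x-R_2},\qquad g_1=1+xg_2=(1-R_2)g_2.$$

Consider the operator $\mathcal E=\partial_2^--\frac{1-x}{x}\,\partial_1^-$. It fixes $1-x$ and $R_2$, so $\mathcal Eg_2=-g_2$. It annihilates $L_3$, and hence $g_n$ for $n\ge3$. It also annihilates $H_N$ and $S_n$ for $n\ge3$. Therefore (20) gives
$$\mathcal E(H_0+2g_1S_1+2\beta g_2S_2)=0.$$
Apply $\partial^+_{N-1}$, which commutes with $\mathcal E$ (for $N=3$ because $\eta_2=0$) and annihilates $H_0,S_1,S_2$. With $W=xS_1+\beta S_2$ we get $\mathcal E(\bar\partial g_2\cdot W)=0$. Since $\mathcal E\bar\partial g_2=-\bar\partial g_2\ne0$, this means $\mathcal EW=W$.

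By (24) and (25), $\partial_2^-B_1=-B_1$ and $\partial_2^-A_0=[A_0,e_2]-A_0-H_0$. Hence
$$(\partial_2^--1)W=x\big([A_0,e_2]-H_0-2S_1\big)+\beta H_1,\qquad \partial_1^-W=x(H_0+2S_1).$$
Substituting these into $\mathcal EW=W$ gives (26).

Next divide (20) by $g_2$. The function $1/g_2$ is affine in $X_1$. So is $g_n/g_2=\prod_{i=2}^{n-1}(1-L_i)/(1-R_{i+1})$ for $n\ge2$, its numerator being a continuant. Consequently
$$(\partial_1^--1)\partial_1^-\big[(1-x-R_2)H_0+2(1-R_2)A_0\big]=0.$$
Apply $\partial_2^+$ and use $H_0+2A_0=(\partial_1^-+1)A_0$. This gives
$$(\partial_1^--1)\partial_1^-(\partial_1^-+1)A_0=0.$$
The fields $A^{(i)}=(-\operatorname{ad}_{e_1})^iA_0$ satisfy $\partial_1^-A^{(i)}=A^{(i+1)}+(1-i)A^{(i)}$, by (24). So the last relation says that $A^{(3)}=0$. The second part of (27) is its mirror image. ∎

### 3.4. Proof of the bound

Suppose that $k\ge4$. Let $\mathfrak g$ be the Lie algebra generated by $\zeta_{-1},\zeta_0,\zeta_1$ over the rational functions of $X$. Equivalently, it is generated by $A_0,\zeta_0,e_1$. Its elements are vertical and annihilate the $k-3$ coordinates $s_2,\dots,s_{k-2}$. Hence at any point at most three of them are linearly independent. We shall find four.

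Put $\xi_0=B_1(s_2)=X_1\zeta_2(s_2)\ne0$ and $\xi_i=e_1^i(\xi_0)$. For $U\in\mathfrak g$ we have $U\xi_0=[U,B_1](s_2)$. Relations (27), (24) and (26) therefore give
$$\xi_3=0,\qquad\zeta_1\xi_0=-\xi_0,\qquad A_0\xi_0=-\varkappa(2\xi_0+\xi_1),\qquad\text{where }\varkappa=\frac\beta{1-\beta}.$$
Using $\zeta_0=e_1-\zeta_1$, $[\zeta_0,e_1]=-e_1$ and $[\zeta_0,A_0]=A_0$, we obtain the whole action:

| | $\xi_0$ | $\xi_1$ | $\xi_2$ |
|---|---|---|---|
| $e_1$ | $\xi_1$ | $\xi_2$ | $0$ |
| $\zeta_0$ | $\xi_0+\xi_1$ | $\xi_2$ | $-\xi_2$ |
| $A_0$ | $-\varkappa(2\xi_0+\xi_1)$ | $\varkappa(2\xi_0-\xi_2)$ | $2\varkappa(\xi_1+\xi_2)$ |

Thus the span $\mathcal M$ of $\xi_0,\xi_1,\xi_2$ is $\mathfrak g$-invariant, and $H_0=[A_0,e_1]$ acts on it as $2\varkappa\zeta_0$. The matrix of values of the fields $\zeta_1$ and $A_0+\varkappa e_1$ on $\xi_0,\xi_1$ has determinant $-2\varkappa\xi_0^2\ne0$.

The mirror construction starts from $A_{-1}(s_{k-2})\neq0$. It gives an invariant space $\mathcal M^*$ on which $H_0$ acts as $2\varkappa^*\zeta_0$, where $\varkappa^*=1/(\beta-1)$. It also gives two elements of $\mathfrak g$ whose matrix of values on two functions of $\mathcal M^*$ is nonsingular.

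Since $\beta\ne-1$, we have $\varkappa\ne\varkappa^*$. The field $U=H_0-2\varkappa^*\zeta_0$ and its commutators with $e_1$ and $A_0$ annihilate $\mathcal M^*$. On $\mathcal M$ they act as nonzero multiples of $\zeta_0$, $e_1$ and $A_0$. So $\mathfrak g$ contains two fields that annihilate $\mathcal M^*$ and are independent on $\xi_0,\xi_1$.

Together with the two mirror fields, they have a block triangular nonsingular $4\times4$ matrix of values. This contradiction proves $k\le3$. By (2)–(7), $X_n$ depends on four consecutive values of each of $v,w,z,q,r$. This completes the proof of Theorem 2. ∎

**Corollary.** *For $N\ge3$ and $a_j\equiv1$, the lattices (12b), (12c), (12d), (12h) and (12i) admit no substitution of positive order.*

Indeed, orders add under composition. In particular, the first three modifications of [2] cannot be modified any further along the $n$-direction if the symmetry is to be inherited.

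## 4. All autonomous modifications of the original series

**Theorem 3.** *Let $N\ge3$. Every substitution $u_n=\psi_n(s_n,\dots,s_{n+l})$ into the lattice (12a) with $a_j\equiv1$ has $l\le1$. Up to a point transformation of $s$, the autonomous substitutions with $l=1$ are exactly the following, where $u=u_n$, $s=s_n$, $s'=s_{n+1}$, $C\neq0$ and $\varepsilon=\pm1$:*
$$\text{I. }\ u=\beta s'-s;\qquad\text{II. }\ \frac{u+1}{u-1}=C\,\frac{s'}{s};\qquad\text{III. }\ u^2-1=ss';\qquad\text{IV. }\ \frac{\beta s'}{u-\varepsilon}-\frac{s}{u+\varepsilon}=1.$$

*Proof.* All four are substitutions by Theorem 1. Take $s_n=v_n$ for I, $s_n=C^{-n}w_n$ for II and $s_n=q_n$ for III. For IV take $s_n=r_{n,m}$ if $\varepsilon=1$ and $s_n=-r_{n,m-1}$ if $\varepsilon=-1$.

Conversely, the composition of $\psi_n$ with (5) has order $l+2$, so $l\le1$ by Theorem 2. Let $u=\psi(s,s')$, and define $P(u,s)$ and $Q(u,s')$ by
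$$\frac{du}{u^2-1}=\frac{ds'}{Q(u,s')}-\frac{ds}{P(u,s)}.\tag{28}$$
The equality of the mixed derivatives of $\psi$ reads
$$\frac{P_u(u,s)}{P(u,s)}=\frac{Q_u(u,s')}{Q(u,s')}\qquad\text{for }u=\psi(s,s').\tag{29}$$
At fixed $u$, the map $s\mapsto s'$ has derivative $Q/P$. It therefore sends the vector fields $P\partial_s$ and $P_u\partial_s$ to $Q\partial_{s'}$ and $Q_u\partial_{s'}$.

Now $X_n$ depends on $s_{n-1},\dots,s_{n+2}$, so $\zeta_n$ annihilates $s_n$ and $s_{n+1}$. Use the vertical coordinates $t=u_{n-1}$, $u=u_n$, $s=s_n$, and put $\Phi=t+u$. From (5),
$$\zeta_{n-1}=-\Phi\partial_u,\qquad\zeta_n=\Phi\partial_t,\qquad e_n=\Phi(\partial_t-\partial_u).$$
Shift the last formula by $\pm1$ and use the fact that vertical fields annihilate $X_{n-1}$ and $X_n$. For $A=A_{n-1}$ and $B=B_n$ we find
$$A(t)=-\frac{t^2-1}\Phi,\qquad A(\Phi)=-2t,\qquad A(s)=-\frac{Q(t,s)}\Phi,$$
$$B(u)=\frac{u^2-1}\Phi,\qquad B(\Phi)=2u,\qquad B(s)=-\frac{P(u,s)}\Phi.$$

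Relation (27), applied to $s$, gives $P_{uuu}=Q_{ttt}=0$. Hence
$$P=P_0+P_1u+P_2u^2,\qquad Q=Q_0+Q_1t+Q_2t^2,$$
where the $P_i,Q_i$ are vector fields on the $s$-line. Put $\delta=1-\beta$ and $[Q,P]=QP_s-PQ_s$. Relation (26), applied to $s$, becomes
$$\begin{aligned}\delta\big\{[Q,P]&+(t^2+2tu+1)P_u-2tP+(u^2+2tu+1)Q_t-2uQ\big\}\\&=\Phi(\Phi Q_t-2Q)-\beta\Phi(\Phi P_u-2P).\end{aligned}$$
Comparing coefficients of $t$ and $u$ gives, in particular,
$$[Q_2,P_2]=0,\qquad\delta[Q_2,P_1]=\delta[Q_1,P_2]=2\beta Q_2-2P_2,\tag{30}$$
$$\delta[Q_2,P_0]=-(P_1+Q_1),\qquad\delta[Q_0,P_2]=\beta(P_1+Q_1),\qquad[Q_0,P_0]=-(P_1+Q_1),\tag{31}$$
$$\delta[Q_1,P_0]=2(P_0-Q_0)-2\delta Q_2,\qquad\delta[Q_0,P_1]=2\beta(P_0-Q_0)-2\delta P_2.\tag{32}$$
By (30), $P_2$ and $Q_2$ vanish simultaneously. Below, a dot denotes $d/ds$.

**Case 1: $P_2=Q_2=0$.** Then $Q_1=-P_1$ by (31).

If $P_1=0$, then $P_0=Q_0$ by (32). Choose the coordinate so that $P_0=-2s$. Integrating (28) gives II.

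If $P_1\ne0$, choose the coordinate so that $P_1=1$. Then (29) gives $P_0(s)=-Q_0(s')$, so both functions are constant. By (32) they are equal, hence zero. Now (28) gives $u^2-1=\text{const}\cdot e^{-2s-2s'}$, which is III.

**Case 2: $P_2Q_2\ne0$.** Choose the coordinate so that $Q_2=1$. Then $P_2=p$ is a nonzero constant, and (30), (31) give
$$\dot P_1=\mu:=\frac{2(\beta-p)}\delta,\qquad\dot Q_1=-\frac\mu p,\qquad\delta\dot P_0=-(P_1+Q_1),\qquad\delta p\,\dot Q_0=-\beta(P_1+Q_1).$$
So $P$ and $Q$ are at most quadratic in $s$.

Suppose that $\mu\ne0$. Then $[P,P_u]\ne0$, since its coefficient of $u^2$ is $-p\mu$. On quadratic vector fields, $\operatorname{ad}_P^3=(P_s^2-2PP_{ss})\operatorname{ad}_P$. Since the pair $P,P_u$ is mapped to $Q,Q_u$, the discriminants $P_s^2-2PP_{ss}$ and $Q_s^2-2QQ_{ss}$ coincide as functions of $u$. Their coefficients of $u^2$ are $-2\mu$ and $-2\mu/p$. Thus $p=1$ and $\mu=-2$.

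But then $P$ and $Q$ are affine in $s$, and $[P,[P,P_u]]=-P_s[P,P_u]$, with the same formula for $Q$. This forces $P_s=Q_s$, that is, $-2u+\dot P_0=2u+\dot Q_0$ for all $u$, which is impossible.

Hence $\mu=0$ and $p=\beta$. The coefficients $P_1,Q_1$ are constant, and $\dot P_0=\dot Q_0=\nu$, where $\nu=-(P_1+Q_1)/\delta$.

If $\nu=0$, then $Q_1=-P_1$, and $P_0-Q_0=\delta$ by (32). Relation (29) gives $P=\beta Q$. Since $\beta\ne-1$, it follows that $P_1=0$ and $Q=u^2-1$. Then (28) gives $u=s'-s/\beta+\text{const}$, which is I after an affine change of $s$.

If $\nu\ne0$, the last relation in (31) gives $P_0-Q_0=-\delta$. Then (32) gives $\nu Q_1=-4$ and $\nu P_1=4\beta$, whence $\nu^2=4$. Write $\nu=2\varepsilon$. After a shift of $s$,
$$P=\beta(u+\varepsilon)^2+2\varepsilon s,\qquad Q=(u-\varepsilon)^2+2\varepsilon s'.$$
Now (29) reads
$$\frac{s'}{u-\varepsilon}-\frac{s}{\beta(u+\varepsilon)}=1,$$
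which is IV after rescaling $s$ by $\beta$. ∎

Types I and II are the first and second modifications of [2], the latter up to the rescaling $w_n=C^ns_n$. Types III and IV lead to the series (6) and (8). Consequently, for $N\ge3$, every autonomous substitution into the lattice (12a) extends to a modification of the discrete equation (1). That modification carries all $N$ periodic flows and the master symmetry.

Theorems 2 and 3 concern substitutions along the $n$-direction and do not cover $N\le2$. For $N=2$, Step 1 of Section 3.2 fails: Adler's substitution $1/(2X_n-1)=s_ns_{n+1}$ from [6] has $\eta_n\ne0$. For substitutions into the Volterra analogue that do not factor through $u_n$, Theorem 2 provides the criterion and the bound, but we do not list them.
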